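\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\title[Bouncing and Periodic Einstein-Dirac Cosmologies]{A Short Construction of Bouncing and
Time-Periodic Einstein-Dirac Cosmologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tb}{t_{\mathrm{bounce}}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{abstract}
Finster and Hainzl showed that a closed, homogeneous and isotropic universe filled with Dirac particles
can bounce at an arbitrarily small radius between two arbitrarily large maxima, and that it can do so
periodically. We give a short proof of both statements. In conformal time, the equations describe a
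harmonic oscillator driven by one component of the Bloch vector. This component is Lipschitz continuous,
uniformly in the particle mass. By compactness, the rescaled scale function converges for large mass
to the Friedmann dust solution, with two derivatives and across the bounce.
The bouncing solutions are read off from this limit, and the periodic solutions are then found
with the intermediate value theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Dirac wave functions coupled to classical gravity can behave quite differently from a classical fluid.
In the static setting, this is illustrated by the particlelike solutions of Finster, Smoller and
Yau~\cite{FSY}. In cosmology, Finster and Hainzl observed numerically that oscillations of
the spinors can stop the collapse of a closed universe and start a new expansion~\cite{FH1}.
In~\cite{FH2} they turned this observation into two existence theorems, one for bouncing and one for
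time-periodic solutions. The model has since been used in other contexts (see for example~\cite{DL}),
but we know of no other proof of these theorems. The purpose of this paper is to derive both
from one elementary compactness argument.

The space-time under consideration has the line element $ds^2 = dt^2 - R(t)^2\, d\sigma^2$,
where~$d\sigma^2$ is the metric of the unit three-sphere and~$R>0$ is the {\em{scale function}}.
The matter consists of Dirac particles of mass~$m>0$ which coherently fill an eigenspace of the
Dirac operator on~$S^3$. The eigenvalue and the number of particles are
\[ \lambda \in \Big\{ \pm \frac{3}{2}, \pm \frac{5}{2}, \ldots \Big\} \qquad \text{and} \qquad
N = \lambda^2 - \frac{1}{4} \:. \]
The state of the particles is encoded in a {\em{Bloch vector}}~$\vec{w} \in \R^3$ of
length~$|\vec{w}|=N$, and the Einstein-Dirac equations of~\cite{FH2} for a closed universe are
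\beq \label{bloch}
\boxed{ \quad \dot{\vec{w}} = \vec{d} \wedge \vec{w} \:,\qquad
\dot{R}^2 + 1 = -\frac{\Omega}{R^2}\: w_1 \:, \quad }
\eeq
where~$\wedge$ is the cross product and
\beq \label{ddef}
\Omega = \sqrt{\lambda^2 + m^2 R^2} \:,\qquad
\vec{d} = \frac{2 \Omega}{R}\: e_1 - \frac{\lambda m \dot{R}}{\Omega^2}\: e_2 \:.
\eeq
As in~\cite{FH2}, the mass is one of the parameters of a solution. It cannot be prescribed in the
following theorems, because~\eqref{bloch} gives~$R^2 \leq N \Omega$ and thus bounds~$R$ in terms
of~$\lambda$ and~$m$. The results to be proved are~\cite[Theorems~1.1 and~1.2]{FH2}:

\begin{Thm}[{\bf{Bouncing solutions}}] \label{thmbounce}
Let~$\lambda$ be as above, and let~$\delta$, $R_>$ and~$T_>$ be positive numbers.
Then~\eqref{bloch} has a continuous three-parameter family of solutions, each defined on an
interval~$[0,T]$ of length~$T>T_>$, such that:
\begin{itemize}
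\item[(a)] At both endpoints of the interval, $R > R_>$, $\dot{R}=0$ and~$\ddot{R}<0$.
\item[(b)] For some~$\tb \in (0,T)$, the function~$R$ decreases strictly on~$[0,\tb]$, increases
strictly on~$[\tb,T]$, and satisfies~$0 < R(\tb) < \delta R_>$.
\end{itemize}
\end{Thm}

\begin{Thm}[{\bf{Time-periodic solutions}}] \label{thmperiodic}
Under the same assumptions, \eqref{bloch} has a one-parameter family of solutions on the
whole real line such that:
\begin{itemize}
\item[(A)] The pair~$(R, \vec{w})$ is periodic, and its least period exceeds~$T_>$.
\item[(B)] $\inf_\R R < \delta R_>$ and~$\sup_\R R > R_>$.
\end{itemize}
\end{Thm} \noindent
Our parameter in the second theorem is the mass: we obtain a periodic solution for {\em{every}}
sufficiently large~$m$. At the end of the paper we add that there are at least~$(N-o(1))\, m^2$ such
solutions of mass~$m$, and that the family can be chosen analytic on suitable intervals of masses.

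The proof in~\cite[Sections~4 and~5]{FH2} magnifies a neighborhood of the bounce and solves the
resulting microscopic limit equations. The maxima of~$R$ move off to infinity in that limit.
Further arguments are therefore needed to control~$w_1$ up to the maxima, to show that the maxima are
non-degenerate, and to estimate the time at which they are reached.
We work instead in conformal time, in which the whole cycle has length close to~$2 \pi$.
The scale function then solves a linear oscillator equation, and we show that
\[ \frac{R}{m} \longrightarrow \text{const} \cdot (1 - \cos \tau) \qquad
\text{in~$C^2$ as~$m \rightarrow \infty$} \:. \]
The big bang of the dust solution is simply a non-degenerate minimum of the function on the right.
Hence this single limit controls the bounce, the maxima and everything in between.

Several ingredients are taken from~\cite{FH2}: the unrotated Bloch vector~$\vec{v}$ used below, the idea
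of posing the data at the bounce in a regime of large mass, and the strategy of closing an orbit by a
reflection symmetry and an intermediate value argument for a phase. The use of the reflection is an
instance of a classical principle for reversible systems (see~\cite{Dev}). Conformal time is a
standard device, which is used for the Dirac equation on a given closed Friedmann universe
in~\cite{FR}. Oscillators coupled to a Bloch vector are also familiar from the semiclassical
Jaynes-Cummings model (see~\cite{MS}). Our contribution is the convergence statement,
Proposition~\ref{prplimit}, and the observation that it replaces all the estimates. The proofs use
only the Arzel\`a-Ascoli theorem, the implicit function theorem and the basic theory of ODEs.

In Section~\ref{secmodel} we rewrite the model in conformal time. Section~\ref{secbounce} treats
the limit of large mass and proves Theorem~\ref{thmbounce}. Theorem~\ref{thmperiodic} is proved
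in Section~\ref{secperiodic}.

\section{The Model in Conformal Time} \label{secmodel}
Denoting derivatives with respect to a new variable~$\tau$ by a prime, we consider the system
\begin{gather}
R'' + R = \frac{m}{2}\: v_3 \:, \label{osc} \\
v_1' = 2 m R\, v_2 \:,\qquad v_2' = -2 m R\, v_1 - 2 \lambda\, v_3 \:,\qquad v_3' = 2 \lambda\, v_2
\label{spin}
\end{gather}
together with the constraints
\beq \label{constr}
R'^2 + R^2 = m R\, v_3 - \lambda\, v_1 \:,\qquad |\vec{v}| = N \:.
\eeq
These equations are polynomial, and for the moment no sign condition is imposed on~$R$.

\begin{Lemma} \label{lemmamodel}
The solutions of~\eqref{osc}, \eqref{spin} exist for all~$\tau \in \R$. If~\eqref{constr}
holds initially, then it holds for all~$\tau$. In this case, on every interval on which~$R>0$,
the substitution
\beq \label{subst}
dt = R\, d\tau \:,\qquad w_1 + i w_3 = \frac{\lambda + i m R}{\Omega}\: (v_1 + i v_3) \:,\qquad w_2 = v_2
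\eeq
yields a solution of~\eqref{bloch} with~$|\vec{w}|=N$.
\end{Lemma}
\begin{proof}
In vector form, \eqref{spin} reads~$\vec{v}\,' = 2\, (\lambda e_1 - m R\, e_3) \wedge \vec{v}$.
Thus~$|\vec{v}|$ is constant, and~\eqref{osc} is a linear equation with a bounded right side.
This rules out blow-up. The first constraint is preserved because
\[ \big( R'^2 + R^2 - m R\, v_3 + \lambda v_1 \big)'
= R' \,\big( 2R'' + 2R - m v_3 \big) + \big( \lambda v_1' - m R\, v_3' \big) = 0 \:. \]

Since~$R' = R \dot{R}$ and~$\Omega w_1 = \lambda v_1 - m R\, v_3$, dividing this constraint by~$R^2$
gives the second equation in~\eqref{bloch}. Next, write~$\lambda + i m R = \Omega e^{i \theta}$,
so that~$\dot{\theta} = \lambda m \dot{R}/\Omega^2$. Then~$\vec{w} = U \vec{v}$ with a
rotation~$U$ which maps~$\lambda e_1 - m R\, e_3$ to~$\Omega e_1$. Consequently,
\[ \dot{\vec{w}} = \frac{1}{R}\: U \vec{v}\,' + \dot{\theta}\: (-w_3, 0, w_1)
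= \frac{2 \Omega}{R}\: e_1 \wedge \vec{w} - \dot{\theta}\: e_2 \wedge \vec{w}
= \vec{d} \wedge \vec{w} \:. \qedhere \]
\end{proof}

\section{Existence of Bouncing Solutions} \label{secbounce}
We place the bounce at~$\tau=0$ and prescribe the Bloch vector there. Fix a compact subset~$K$ of the
open quarter sphere
\[ Q = \big\{ \vec{a} \in \R^3 \::\: |\vec{a}| = N,\; \lambda a_1 > 0,\; a_3 > 0 \big\} \:. \]
From now on, ``large~$m$'' and the symbols~$o$ and~$O$ refer to the limit~$m \rightarrow \infty$,
{\em{uniformly in~$\vec{a} \in K$}}. For large~$m$, let~$(R, \vec{v})$ be the solution
of~\eqref{osc}, \eqref{spin} with
\beq \label{data}
\vec{v}(0) = \vec{a} \:,\qquad R'(0) = 0 \:,\qquad
R(0) = \frac{2 \lambda a_1}{m a_3 + \sqrt{m^2 a_3^2 - 4 \lambda a_1}} \:.
\eeq
Here~$R(0)$ is the smaller root of~$R^2 = m R\, a_3 - \lambda a_1$. Thus the constraints~\eqref{constr}
hold, and
\beq \label{small}
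0 < R(0) = O(1/m) \:.
\eeq
As the equations and the data are real analytic, so is the solution as a function of~$(\tau, m, \vec{a})$.

\subsection{The Limit of Large Mass}
The following proposition rests on the fact that the mass does not appear in the last equation
in~\eqref{spin}.

\begin{Prp} \label{prplimit}
With the norms taken over~$\tau \in [-2 \pi, 2 \pi]$,
\[ \Big\| \frac{R}{m} - \frac{a_3}{2}\: (1 - \cos \tau) \Big\|_{C^2} + \big\| v_3 - a_3 \big\|_{C^0}
= o(1) \:. \]
\end{Prp}
\begin{proof}
It suffices to show that every sequence~$(m_n, \vec{a}_n)$ with~$m_n \rightarrow \infty$
and~$\vec{a}_n \in K$ has a subsequence along which the left side tends to zero.
By~\eqref{spin} and~\eqref{constr},
\[ |v_3| \leq N \qquad \text{and} \qquad |v_3'| \leq 2\, |\lambda|\, N \:. \]
Using the Arzel\`a-Ascoli theorem, we pass to a subsequence along which~$\vec{a}_n$ tends to
some~$\vec{a} \in K$ and~$v_3$ converges uniformly on~$[-2 \pi, 2 \pi]$ to a continuous function~$z$.
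Solving~\eqref{osc} by variation of constants, we have
\[ \frac{R(\tau)}{m} = \frac{R(0)}{m}\: \cos \tau + \frac{1}{2} \int_0^\tau \sin(\tau - s)\: v_3(s)\: ds \:, \]
so that~$R/m$ converges in~$C^2$ to a function~$r$. We divide~\eqref{osc} by~$m$ and the first
constraint by~$m^2$. Since~$v_1$ is bounded, the limit gives
\beq \label{limit}
r'' + r = \frac{z}{2} \:,\qquad r'^2 + r^2 = r z \:,\qquad r(0) = r'(0) = 0\:,\quad z(0) = a_3 \:.
\eeq

In particular~$r''(0) = a_3/2 > 0$, so there is a largest~$\sigma \in (0, 2 \pi]$ such that~$r>0$
on~$(0,\sigma)$. On this interval the function~$z = (r'^2+r^2)/r$ is~$C^1$, and differentiating the
second equation in~\eqref{limit} gives
\[ r z' = r'\, (2 r'' + 2 r - z) = 0 \:. \]
Hence~$z = a_3$ on~$[0,\sigma]$, and the first equation in~\eqref{limit} yields~$r = a_3\, (1-\cos \tau)/2$
there. This function is positive on~$(0, 2 \pi)$, which forces~$\sigma = 2 \pi$.
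The same argument applies to negative~$\tau$.
\end{proof}

\subsection{Construction of the Cycle}
Since the critical points of~$1-\cos \tau$ are non-degenerate, the scale function inherits its shape
from the limit.

\begin{Lemma} \label{lemmacycle}
For large~$m$ there are~$\tau_- < 0 < \tau_+$, depending analytically on~$(m, \vec{a})$, with
\[ R' < 0 \;\text{ on } (\tau_-, 0) \:,\qquad R' > 0 \;\text{ on } (0, \tau_+) \:,\qquad
R'(\tau_\pm) = 0 \:,\qquad R''(\tau_\pm) < 0 \:. \]
Moreover, $\tau_\pm = \pm \pi + o(1)$ and
\beq \label{large}
R(\tau_\pm) = m\, \big( a_3 + o(1) \big) \:,\qquad
T := \int_{\tau_-}^{\tau_+} R\: d\tau = m\, \big( \pi a_3 + o(1) \big) \:.
\eeq
\end{Lemma}
\begin{proof}
By Proposition~\ref{prplimit}, the functions~$2R'/(m a_3)$ and~$2R''/(m a_3)$ converge uniformly
to~$\sin \tau$ and~$\cos \tau$. Thus for large~$m$,
\[ R'' > 0 \text{ on } \big[ 0, \tfrac{\pi}{4} \big] \:,\quad
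R' > 0 \text{ on } \big[ \tfrac{\pi}{4}, \tfrac{3 \pi}{4} \big] \:,\quad
R'' < 0 \text{ on } \big[ \tfrac{3 \pi}{4}, \tfrac{5 \pi}{4} \big] \:,\quad
R' \big( \tfrac{5 \pi}{4} \big) < 0 \:. \]
As~$R'(0)=0$, it follows that~$R'$ has exactly one zero~$\tau_+$ in~$(0, \frac{5 \pi}{4}]$ and is
positive on~$(0,\tau_+)$. This zero lies in~$(\frac{3 \pi}{4}, \frac{5 \pi}{4})$, where~$R''<0$.
By the implicit function theorem, it depends analytically on the parameters.
From~$\sin \tau_+ = o(1)$ we get~$\tau_+ = \pi + o(1)$. The time~$\tau_-$ is found in the same way.
Finally, \eqref{large} follows by evaluating~$a_3\,(1-\cos \tau)/2$ at~$\pm \pi$ and integrating it
over~$[-\pi, \pi]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmbounce}]
Let~$K$ be a closed disk in~$Q$. On~$[\tau_-, \tau_+]$ we have~$R \geq R(0) > 0$. Therefore,
Lemma~\ref{lemmamodel} with~$t(\tau) = \int_{\tau_-}^\tau R$ gives a solution of~\eqref{bloch} on~$[0,T]$.
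The derivatives~$\dot{R}$ and~$R'$ have the same sign, and~$\ddot{R} = R''/R^2$ at their zeros.
Setting~$\tb = t(0)$, we conclude from Lemma~\ref{lemmacycle} and~\eqref{small} that~(a), (b)
and~$T>T_>$ hold for all~$\vec{a} \in K$ and all~$m$ above some threshold~$m_0$.

The solution and the time~$T$ depend continuously on the three
parameters~$(m, \vec{a}) \in (m_0, \infty) \times K$. Different parameters give different solutions,
because~$m$ can be recovered from the second equation in~\eqref{bloch}, and~$\vec{a}$ is the value
of~$\vec{v}$ at the unique minimum of~$R$.
\end{proof}

\section{Existence of Time-Periodic Solutions} \label{secperiodic}
We now restrict the data~\eqref{data} to the plane~$a_2=0$. Fixing~$0 < c_1 < c_2 < N$, we take for~$K$
the arc
\beq \label{arc}
\vec{a} = \Big( \sgn(\lambda)\, \sqrt{N^2 - c^2},\: 0,\: c \Big) \:,\qquad c \in [c_1, c_2] \:.
\eeq
The next lemma is the reflection argument of~\cite[Section~5]{FH2} in our variables.

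\begin{Lemma} \label{lemmasymm}
For the data~\eqref{arc} and large~$m$, the function~$R(\tau)$ is even and~$\tau_- = -\tau_+$.
If in addition~$v_2(\tau_+)=0$, then the corresponding solution of~\eqref{bloch} exists for
all~$t \in \R$ and is periodic with least period~$T$.
\end{Lemma}
\begin{proof}
Changing the signs of both~$\tau$ and~$v_2$ preserves~\eqref{osc}, \eqref{spin} and the initial data.
By uniqueness, $R$, $v_1$ and~$v_3$ are even and~$v_2$ is odd. In particular, $\tau_- = -\tau_+$.
If~$v_2(\tau_+)=0$, then~$(R, R', \vec{v})$ takes the same value at~$\tau_-$ and~$\tau_+$ and is therefore
$2 \tau_+$-periodic. Thus~$R \geq R(0) > 0$ everywhere, and~\eqref{subst} gives a $T$-periodic
solution on the real line. There is no shorter period, because~$R$ attains its minimum only once
in~$[0,T]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmperiodic}]
By Proposition~\ref{prplimit}, the function
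\[ v_1^2 + v_2^2 = N^2 - v_3^2 = N^2 - c^2 + o(1) \]
is bounded away from zero on~$[0, \tau_+]$, uniformly for large~$m$ and~$c \in [c_1, c_2]$.
Hence the angle~$\Phi(m,c)$ through which the vector~$(v_1, v_2)$ turns clockwise during this
interval is well-defined. Using~\eqref{spin}, the evenness of~$R$ and~\eqref{large}, we find
\beq \label{phase}
\begin{split}
\Phi(m,c) &= \int_0^{\tau_+} \frac{v_2 v_1' - v_1 v_2'}{v_1^2 + v_2^2}\: d\tau
= \int_0^{\tau_+} \Big( 2 m R + \frac{2 \lambda\, v_1 v_3}{v_1^2 + v_2^2} \Big)\, d\tau \\
&= m T + O(1) = m^2\, \big( \pi c + o(1) \big) \:.
\end{split}
\eeq
The integral also shows that~$\Phi$ is analytic in~$(m,c)$. For every large~$m$, the
difference~$\Phi(m,c_2) - \Phi(m,c_1)$ exceeds~$\pi$, so the intermediate value theorem provides
a~$c \in (c_1, c_2)$ with~$\Phi(m,c) \in \pi \Z$. Since~$v_2(0)=0$, this means that~$v_2(\tau_+)=0$.
By Lemma~\ref{lemmasymm}, the solution is periodic with least period~$T$. The properties~(A) and~(B)
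now follow from~\eqref{small} and~\eqref{large}. Letting~$m$ vary over a half line, we obtain the
required family.
\end{proof}

We close with two supplements, which are not needed for the theorems. First, by~\eqref{phase} the
function~$\Phi(m,\cdot)$ passes through at least~$(c_2 - c_1 - o(1))\, m^2$ multiples of~$\pi$.
The resulting solutions have different data at the bounce. As~$c_1$ and~$c_2$ are arbitrary, there are
at least~$(N-o(1))\, m^2$ solutions of mass~$m$ with the properties~(A) and~(B), no two of which
are time translates of each other. Second, although Theorem~\ref{thmperiodic} does not assert
continuity in the parameter, this can be arranged as well.

\begin{Prp}
Every open interval of sufficiently large masses contains an open subinterval on which there is an analytic
function~$c(m)$ with~$\Phi(m, c(m)) \in \pi \Z$. The corresponding periodic solutions form
an analytic one-parameter family.
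\end{Prp}
\begin{proof}
Set~$F = \sin \Phi$. By~\eqref{phase}, for each~$m$ in the given interval the analytic
function~$F(m, \cdot)$ takes both signs on~$(c_1,c_2)$, and so it has a zero of odd order.
Among all these zeros, for all~$m$ in the interval, choose one of least order~$\ell$,
say~$(m_*, c_*)$. By the implicit function theorem, the zero set of~$\partial_c^{\ell-1} F$ in a small
rectangle around~$(m_*, c_*)$ is the graph of an analytic function~$c(m)$. For~$m$ close to~$m_*$, the
function~$F(m, \cdot)$ still changes sign within the rectangle and thus has a zero of odd order there.
This order is at least~$\ell$, so the zero lies on the graph. Hence~$F(m, c(m))=0$.
\end{proof}

\end{document}
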